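\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\ball}{{\mathbb B}}
\newcommand{\ac}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Ps}{{\mathcal P}}
\newcommand{\samp}{{\mathcal X}}
\newcommand{\dr}{{\mathfrak d}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\RB}{R_{\rm Bayes}}

\begin{document}

\title{On tight Bayes risk lower bounds for arbitrary priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
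\maketitle

\begin{abstract}
We prove a Bayes risk lower bound that is valid for every prior, loss and statistical model and is never weaker than the $f$-informativity bound of \citet{CGZ} or its Neyman--Pearson refinements. It measures the small ball probability at each parameter separately, so spikes in the prior do not make it trivial. For Gaussian location models, and for i.i.d.\ models whose Kullback--Leibler divergence is comparable to the squared Hellinger distance, we show that the bound is tight for \emph{every} prior and for monotone losses in the natural metric. Here tightness is up to constant factors in the risk, the radius and the sample size, none of which depends on the prior or the dimension. The result gives an explicit formula for the whole tail of the optimal estimation error, and in the Gaussian case we find the exact range of admissible exponents in this formula. We also show that no bound computed from $f$-informativities and pairwise $f$-divergences is tight for all decision problems. As an application, we determine the order of the Bayes risk of sparse linear regression for every value of the prior variance.
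\end{abstract}

\section{Introduction}

Suppose that a parameter $\theta\in\Theta$ is drawn from a prior $w$, and that a statistician observes $X\sim P_\theta$ in a sample space $\samp$. A decision rule $\dr$ maps $X$ to an action in a set $\ac$ and incurs the nonnegative loss $L(\theta,\dr(X))$. The best achievable average loss is the \emph{Bayes risk}
\[
\RB(w,L):=\inf_{\dr}\int_\Theta \E_\theta L(\theta,\dr(X))\,w(\dd\theta).
\]
It can seldom be computed, so one looks for bounds in terms of simpler features of the prior and of the model $\Ps=\{P_\theta:\theta\in\Theta\}$.

Let $B_t(a):=\{\theta:L(\theta,a)<t\}$. The main theorem of \citet[Theorem 4.1]{CGZ} states that, for every $f$-divergence,
\begin{equation}\label{eq:cgz}
\RB(w,L)\ge\frac12\sup\Big\{t>0:\ \sup_{a\in\ac}w(B_t(a))<v_f\big(I_f(w,\Ps)\big)\Big\}.
\end{equation}
Here $I_f$ is the $f$-informativity and $v_f$, written $1-u_f$ in that paper, is a non-increasing function depending only on $f$ (see Section~\ref{sec:pre}).

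Both ingredients of \eqref{eq:cgz} are global. The small ball probability is maximized over all actions, and all the measures $P_\theta$ are compared with a single reference measure. As a result the bound can be arbitrarily loose. For instance, under squared error loss it is zero whenever $w$ has an atom of mass $1/2$, however hard the rest of the problem is. \citet{CGZ} repair particular cases by partitioning $\Theta$, and they close their paper by asking for tight lower bounds in general.

\subsection{Our Main Results}

Our main lower bound is Theorem~\ref{thm:main}. It makes no assumption on $w$, $L$ or $\Ps$ beyond measurability, and it implies \eqref{eq:cgz} for every $f$ with no loss in the constants. We describe here its most explicit consequence. Let $\beta_t(\theta)$ be the largest prior mass of a ball $B_t(a)$ \emph{that contains $\theta$}, and let $F_t(\theta)$ be the set of parameters that share no such ball with $\theta$. If these are measurable and $\beta_t>0$, then
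\begin{equation}\label{eq:intro_pair}
\RB(w,L)\ge\frac12\int_0^\infty\!\!\int_\Theta\min\bigg\{\frac12,\ \frac1{\beta_t(\theta)}\int_{F_t(\theta)}v_f\big(D_f(P_\theta\|P_{\theta'})\big)\,w(\dd\theta')\bigg\}\,w(\dd\theta)\,\dd t .
\end{equation}
Thus the comparison in \eqref{eq:cgz} between a small ball probability and $v_f$ is now made at each $\theta$ separately.

We next show that \eqref{eq:intro_pair} is tight. For a metric $\rho$ with closed balls $\ball(\theta,r)$, define
\begin{equation}\label{eq:psi}
\Psi_\lambda(r):=\int_\Theta\min\bigg\{1,\ \frac{\int_{\rho(\theta,\theta')>r}e^{-\lambda\rho(\theta,\theta')^2}\,w(\dd\theta')}{w(\ball(\theta,r))}\bigg\}\,w(\dd\theta),\qquad\lambda,r>0 .
\end{equation}
This quantity involves only the prior and the metric. Suppose that $D(P_\theta\|P_{\theta'})\le A\rho(\theta,\theta')^2$, and that distant $\rho$-balls can be tested against each other with error roughly $e^{-\alpha\rho^2}$ (condition (T) in Section~\ref{sec:upper}). Theorem~\ref{thm:tight} shows that, for every prior and every loss $\ell(\rho(\theta,a))$ with $\ell$ non-decreasing, left-continuous and $\ell(0+)=0$,
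\begin{equation}\label{eq:two}
\frac18\int_0^\infty\Psi_{2A}(2r)\,\dd\ell(r)\ \le\ \RB(w,\ell\circ\rho)\ \le\ 10\int_0^\infty\Psi_{\alpha/4}(r/K)\,\dd\ell(r).
\end{equation}
For Gaussian location models, and for $n$ i.i.d.\ observations with bounded likelihood ratios, one has $K=22$, and both $A$ and $\alpha$ are proportional to the sample size. The prior need not have a density, a doubling property or a support of finite entropy. There is no additive error term, so \eqref{eq:two} also describes arbitrarily small error probabilities. In the standard Gaussian model, a lower bound in terms of $\Psi_\lambda$ holds exactly when $\lambda\ge1/2$, and an upper bound exactly when $\lambda<1/8$ (Theorem~\ref{thm:gauss}).

One would like a formula of this kind for all losses and all models, with no change in the sample size. Theorem~\ref{thm:limits} shows that there is none. Two models can agree in all their $f$-informativities and all their pairwise $f$-divergences, and still have Bayes risks near $0$ and near $1/2$. For bounds built from pairwise divergences, neither the Kullback--Leibler condition nor the constant factor in the sample size can be dropped.

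Finally, Theorem~\ref{thm:sparse} uses \eqref{eq:two} to find the order of the Bayes risk in the sparse regression problem of \citet[Section 7]{CGZ} for all prior variances. Their lower bound turns out to miss a factor $\log(d/k)$ at intermediate variances.

\subsection{Related Works}

Inequality \eqref{eq:cgz} extends a result of \citet{Zhang} and has been developed in several directions. \citet{XR} used the Neyman--Pearson function and auxiliary random variables. \citet{EVG} used Sibson's information, maximal leakage and hockey-stick divergences. Most recently, \citet{Esposito} derived many such small ball bounds from one optimized Neyman--Pearson bound, modelled on the meta-converse of \citet{PPV}. That bound still uses $\sup_a w(B_t(a))$. It follows from ours (Corollary~\ref{cor:np}), and it can vanish when ours has the right order (Example~\ref{ex:spike}).

Other extensions apply data processing to bounded functions of the loss \citep{GMS,BOS}, or keep the small ball probability of a given estimator \citep{CFH,Xu}. The example of \citet{Xu} illustrates the difficulty caused by a spike. We do not claim a termwise comparison with these bounds, or with bounds that use auxiliary variables. To our knowledge, none of the works above gives an explicit lower bound with a matching upper bound for all priors.

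The observation that a correct decision for one parameter is an error for distant ones underlies the inequalities of \citet{Gushchin} and \citet{Birge05}. Integrating binary testing bounds over the loss level goes back to the Ziv--Zakai method \citep{ZZ,Tsang}. We combine these ideas with a device familiar from analysis on metric spaces, namely weighting each point by the reciprocal of the mass of a ball around it.

Ratios of prior masses give sufficient conditions for posterior contraction \citep{GGV,GV} and for its failure \citep{Castillo}, and \citet{HRS} bound posterior tails from below. Our testing condition is that of \citet{LeCam} and \citet{Birge83}. Integrals such as the numerator in \eqref{eq:psi} appear in the two-sided bounds of \citet{HO} on mutual information, which is a cumulative risk. They also appear in the localized upper bounds of \citet{Zhang} and \citet{Catoni}, which are of the same type as the case $p=2$ of the upper bound in Corollary~\ref{cor:gibbs}. \citet{Zadik} relates the Gaussian Bayes risk, integrated over the signal strength and maximized over priors, to majorizing measures. In contrast, \eqref{eq:two} concerns a single prior, a single sample size and the whole tail of the error.

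\subsection{Outline of the Paper}

Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:01} and~\ref{sec:gen} prove the lower bounds, first for zero-one valued losses and then for nonnegative losses. Section~\ref{sec:upper} proves the matching upper bounds, and Section~\ref{sec:limits} explains the need for their qualifications. Section~\ref{sec:sparse} treats sparse regression and Section~\ref{sec:concl} concludes. Three proofs are placed in the appendix.

\section{Preliminaries and Notations}\label{sec:pre}

The spaces $\Theta$, $\ac$ and $\samp$ are standard Borel, $\theta\mapsto P_\theta$ is a Markov kernel, and $L$ is measurable. Hence posterior distributions exist, divergences between kernels are measurable in the parameters, and randomized rules do not lower the Bayes risk. We write $\P$ for the joint law of $(\theta,X)$, $P_\mu:=\int P_\theta\,\mu(\dd\theta)$ for mixtures, and $P\psi:=\int\psi\,\dd P$. A \emph{test} is a measurable function with values in $[0,1]$. For finite measures $P$ and $Q$ with densities $p$ and $q$, put
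\begin{equation}\label{eq:wedge}
\|P\wedge Q\|:=\int\min(p,q)=\inf_E\,\{P(E^c)+Q(E)\}.
\end{equation}
The standard normal distribution function is $\Phi$, and $\I$ denotes an indicator.

Let $\C$ be the set of convex $f:(0,\infty)\to\R$ with $f(1)=0$, and put $f'(\infty):=\lim_{x\to\infty}f(x)/x$. The $f$-divergence and the $f$-informativity are
\[
D_f(P\|Q):=\int_{q>0}q\,f(p/q)+f'(\infty)P\{q=0\},\qquad
I_f(w,\Ps):=\inf_Q\int D_f(P_\theta\|Q)\,w(\dd\theta),
\]
where $Q$ ranges over probability measures on $\samp$. The last integral equals $D_f(\P\|w\otimes Q)$. We write $D$ for the Kullback--Leibler (KL) divergence and $H^2(P,Q):=\int(\sqrt p-\sqrt q)^2$.

Let $\phi_f(a,b)$ be the $f$-divergence between Bernoulli laws with means $a$ and $b$. It is non-increasing in $a\in[0,b]$ and non-decreasing in $b\in[a,1]$ \citep[Lemma 3.1]{CGZ}. For $x\in[0,\infty]$, define
\[
v_f(x):=1-\inf\{b\in[1/2,1]:\phi_f(1/2,b)>x\},
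\]
with $v_f(x):=0$ if the set is empty. This function is non-increasing, and it is right-continuous because the inequality in its definition is strict. One has $v_f(x)\ge e^{-2x}/4$ for the KL divergence and $v_f(x)\ge1/(4+4x)$ for the chi-squared divergence \citep[proof of Corollary 4.4]{CGZ}. The next lemma is implicit in the proof of \eqref{eq:cgz}.

\begin{lemma}\label{lem:v}
Let $P,Q$ be probability measures and $\psi$ a test. If $P\psi\ge1/2$, then $Q\psi\ge v_f(D_f(P\|Q))$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:v}]
If not, there is $b\in[1/2,1-Q\psi]$ with $\phi_f(1/2,b)>D_f(P\|Q)$. On the other hand, data processing and the monotonicity of $\phi_f$ give $D_f(P\|Q)\ge\phi_f(1-P\psi,1-Q\psi)\ge\phi_f(1/2,b)$.
\end{proof}

\section{Local Lower Bounds for Zero-one Valued Loss Functions}\label{sec:01}

In this section $L$ takes values in $\{0,1\}$ and $B(a):=\{\theta:L(\theta,a)=0\}$. A measurable function $\beta:\Theta\to(0,1]$ and a measurable set $F\subseteq\Theta\times\Theta$ form an \emph{admissible pair} if, for every $a\in\ac$,
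\begin{equation}\label{eq:adm}
\beta(\theta)\ge w(B(a))\ \text{ for all }\theta\in B(a),\qquad\text{and}\qquad F\cap\big(B(a)\times B(a)\big)=\emptyset .
\end{equation}
So $\beta(\theta)$ bounds the small ball probability at $\theta$, and $F$ consists of pairs for which no action is correct for both. Let
\[
F(\theta):=\{\theta':(\theta,\theta')\in F\},\qquad M_\theta:=\int_{F(\theta)}P_{\theta'}\,w(\dd\theta').
\]
We define
\begin{equation}\label{eq:Lambda}
\Lambda(L):=\sup\ \frac1{1+\gamma}\bigg[\int_\Theta\Big\|P_\theta\wedge\frac{Q+\gamma M_\theta}{\beta(\theta)}\Big\|\,w(\dd\theta)-Q(\samp)\bigg],
\end{equation}
where the supremum is over admissible pairs $(\beta,F)$, numbers $\gamma\ge0$ and finite measures $Q$ on $\samp$. Taking $Q=0$ shows that $\Lambda(L)\ge0$.

\begin{theorem}\label{thm:01}
For every prior $w$ and every zero-one valued loss $L$, we have $\RB(w,L)\ge\Lambda(L)$.
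\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:01}]
Fix $\beta,F,\gamma,Q$ and a rule $\dr$. Let $E_\theta:=\{x:\theta\in B(\dr(x))\}$, so that the average risk of $\dr$ is $R^\dr=\int P_\theta(E_\theta^c)\,w(\dd\theta)$. The first condition in \eqref{eq:adm} gives
\begin{equation}\label{eq:pack}
\int_{B(a)}\frac{w(\dd\theta)}{\beta(\theta)}\le1\qquad\text{for every }a\in\ac .
\end{equation}
By Fubini's theorem,
\[
\int\frac{Q(E_\theta)}{\beta(\theta)}\,w(\dd\theta)=\int_\samp\int_{B(\dr(x))}\frac{w(\dd\theta)}{\beta(\theta)}\,Q(\dd x)\le Q(\samp).
\]
In the same way,
\[
\int\frac{M_\theta(E_\theta)}{\beta(\theta)}\,w(\dd\theta)
=\int_\Theta\int_\samp\bigg[\int_{B(\dr(x))}\frac{\I\{(\theta,\theta')\in F\}}{\beta(\theta)}\,w(\dd\theta)\bigg]P_{\theta'}(\dd x)\,w(\dd\theta').
\]
The bracket is at most $1$ by \eqref{eq:pack}. By the second condition in \eqref{eq:adm}, it is zero when $\theta'\in B(\dr(x))$. It is therefore at most $L(\theta',\dr(x))$, and the whole integral is at most $R^\dr$. Using the set $E_\theta$ in \eqref{eq:wedge}, we conclude that
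\[
\int\Big\|P_\theta\wedge\frac{Q+\gamma M_\theta}{\beta(\theta)}\Big\|\,w(\dd\theta)\le R^\dr+Q(\samp)+\gamma R^\dr .\qedhere
\]
\end{proof}

\subsection{Recovering the Global Bounds}

With $\gamma=0$ and $\beta$ constant, Theorem~\ref{thm:01} yields the Neyman--Pearson bound of \citet{XR} and \citet{Esposito}.

\begin{corollary}\label{cor:np}
Let $b\in(0,1)$ satisfy $b\ge\sup_aw(B(a))$. Let $Q$ be a probability measure on $\samp$ and $\Q:=w\otimes Q$. Then
\[
\Lambda(L)\ge\inf\{1-\P\psi:\ \psi\text{ is a test on }\Theta\times\samp\text{ with }\Q\psi\le b\}.
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:np}]
Let $p,q$ be densities of $\P,\Q$. The Neyman--Pearson lemma provides $s\in[0,\infty)$ and a test $\psi$ with $\Q\psi=b$ that equals $1$ on $\{p>sq\}$ and $0$ on $\{p<sq\}$. Thus $\|\P\wedge s\Q\|=1-\P\psi+sb$. In \eqref{eq:Lambda} take $\beta\equiv b$, $F=\emptyset$, $\gamma=0$ and the finite measure $sbQ$. This gives $\Lambda(L)\ge\|\P\wedge s\Q\|-sb=1-\P\psi$.
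\end{proof}

\subsection{A Local Fano Inequality}

The opposite choice, $Q=0$, gives a bound in terms of pairwise divergences.

\begin{corollary}\label{cor:pair}
Let $(\beta,F)$ be admissible. Suppose that $\eta\in(0,1)$ and a measurable function $h\ge0$ are such that $P_\theta(E)\ge1-\eta$ implies $P_{\theta'}(E)\ge h(\theta,\theta')$, for all $\theta,\theta'$ and all events $E$. Then
\begin{equation}\label{eq:pair}
\Lambda(L)\ge\frac12\int_\Theta\min\bigg\{\eta,\ \frac1{\beta(\theta)}\int_{F(\theta)}h(\theta,\theta')\,w(\dd\theta')\bigg\}\,w(\dd\theta).
\end{equation}
For every $f\in\C$, one may take $\eta=1/2$ and $h(\theta,\theta')=v_f(D_f(P_\theta\|P_{\theta'}))$. In particular,
\begin{equation}\label{eq:pairKL}
\Lambda(L)\ge\frac18\int_\Theta\min\bigg\{1,\ \frac1{\beta(\theta)}\int_{F(\theta)}e^{-2D(P_\theta\|P_{\theta'})}\,w(\dd\theta')\bigg\}\,w(\dd\theta).
\end{equation}
\end{corollary}

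\begin{proof}[Proof of Corollary \ref{cor:pair}]
For each $\theta$ and $E$, either $P_\theta(E^c)>\eta$ or $M_\theta(E)\ge\int_{F(\theta)}h(\theta,\theta')\,w(\dd\theta')$. By \eqref{eq:wedge}, $\|P_\theta\wedge(M_\theta/\beta(\theta))\|$ is at least the minimum in \eqref{eq:pair}. Now take $Q=0$ and $\gamma=1$ in \eqref{eq:Lambda}. The other statements follow from Lemma~\ref{lem:v} and the bound $v_f(x)\ge e^{-2x}/4$ for the KL divergence.
\end{proof}

\begin{example}[A prior with a spike]\label{ex:spike}
Let $\Theta=\ac=\{0,1,\dots,N\}$ with $N\ge2$, and $L(\theta,a)=\I\{\theta\ne a\}$. Let $w$ put mass $1/2$ at $0$ and spread the rest uniformly, and let $X=\I\{\theta\neq0\}$. The Bayes risk is $(1-1/N)/2$. The test $\psi(\theta,x)=\I\{x=\I\{\theta\ne0\}\}$ has $\P\psi=1$ and $\Q\psi=1/2=\sup_aw(B(a))$ for every $Q$. So the Neyman--Pearson bound is zero, as are all its relaxations. Inequality \eqref{eq:pair}, with the KL divergence (for which $v_f(0)=1/2$), $\beta(\theta)=w\{\theta\}$ and $F=\{\theta\ne\theta'\}$, gives $1/8$.
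\end{example}

\section{Local Lower Bounds for Nonnegative Loss Functions}\label{sec:gen}

For a nonnegative loss $L$ and $t>0$, let $L_t:=\I\{L\ge t\}$. We can now state our main lower bound.

\begin{theorem}\label{thm:main}
For every $\Theta,\ac,L,w$ and $\Ps$, the function $t\mapsto\Lambda(L_t)$ is non-increasing and
\begin{equation}\label{eq:main}
\RB(w,L)\ge\int_0^\infty\Lambda(L_t)\,\dd t .
\end{equation}
For every $f\in\C$, the right hand side of \eqref{eq:main} is at least the right hand side of \eqref{eq:cgz}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $t\le t'$, then $B_t(a)\subseteq B_{t'}(a)$, so a pair that is admissible for $L_{t'}$ is admissible for $L_t$. This proves monotonicity. Since $L=\int_0^\infty L_t\,\dd t$, inequality \eqref{eq:main} follows from Theorem~\ref{thm:01} and Fubini's theorem.

Suppose now that $\sup_aw(B_t(a))<v_f(I_f(w,\Ps))$, and choose $b$ strictly between these two numbers. Since $v_f$ is right-continuous, there is a probability measure $Q$ with $b<v_f(D_f(\P\|\Q))$, where $\Q=w\otimes Q$. By Lemma~\ref{lem:v}, every test with $\Q\psi\le b$ has $\P\psi<1/2$. Corollary~\ref{cor:np} then gives $\Lambda(L_t)\ge1/2$. By monotonicity, the integral in \eqref{eq:main} is at least $t/2$.
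\end{proof}

Inequality \eqref{eq:intro_pair} follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:pair}.

We now specialize to metric losses. For the rest of this section and in the next one, $\Theta\subseteq\ac$ and $\rho$ is a measurable, separable pseudometric on $\ac$. Let $\ball(\theta,r):=\{\theta'\in\Theta:\rho(\theta,\theta')\le r\}$. By separability, $w(\ball(\theta,r))>0$ for $w$-almost every $\theta$, so $\Psi_\lambda(r)$ in \eqref{eq:psi} is well defined. It is non-increasing in both $\lambda$ and $r$. The function $\ell:[0,\infty)\to[0,\infty)$ is non-decreasing and left-continuous with $\ell(0+)=0$, so that $\ell(x)=\int_0^\infty\I\{x>r\}\,\dd\ell(r)$. This covers $\ell(x)=x^p$ and $\ell(x)=\I\{x>r\}$ for $p,r>0$. We use the following condition, in which $A>0$.
\begin{itemize}
\item[(KL)] $D(P_\theta\|P_{\theta'})\le A\rho(\theta,\theta')^2$ for all $\theta,\theta'\in\Theta$.
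\end{itemize}

\begin{corollary}\label{cor:metric}
Assume (KL) and let $L=\ell\circ\rho$. For every prior,
\[
\RB(w,L)\ge\int_0^\infty\Lambda(L_t)\,\dd t\ge\frac18\int_0^\infty\Psi_{2A}(2r)\,\dd\ell(r).
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:metric}]
Let $r_t:=\sup\{x:\ell(x)<t\}>0$, and suppose that $r_t<\infty$. Every set $B_t(a)$ has diameter at most $2r_t$. Hence $\beta(\theta)=w(\ball(\theta,2r_t))$ and $F=\{\rho(\theta,\theta')>2r_t\}$ are admissible for $L_t$, once $\beta$ is reset to $1$ on the null set where it vanishes. By \eqref{eq:pairKL}, $\Lambda(L_t)\ge\Psi_{2A}(2r_t)/8$. For each $x>0$, the set $\{t>0:r_t<x\}$ has Lebesgue measure $\ell(x)$. Integrating over those $t$ with $r_t<\infty$ therefore gives the claim.
\end{proof}

\section{Matching Upper Bounds and Examples}\label{sec:upper}

The upper bounds require a testing condition, with constants $\alpha>0$ and $\kappa\ge2$.
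\begin{itemize}
\item[(T)] Whenever $u,v\in\Theta$, $0<\kappa s<\rho(u,v)$, and $\mu,\nu$ are probability measures on $\ball(u,s)$ and $\ball(v,s)$ respectively,
\[
\|P_\mu\wedge P_\nu\|\le2\exp\big(-\alpha(\rho(u,v)-\kappa s)^2\big).
\]
\end{itemize}
Conditions (KL) and (T) remain valid, with new constants, when $\rho$ is replaced by a bi-Lipschitz equivalent metric. Let $\widetilde\theta$ be a draw from the posterior, conditionally independent of $\theta$ given $X$.

\begin{theorem}\label{thm:tight}
Assume (T). Let $0<\lambda<\alpha$ and $K:=4+(2\kappa+5)/(1-\sqrt{\lambda/\alpha})$. For every prior and every $r>0$,
\begin{equation}\label{eq:upper}
\Pr\{\rho(\theta,\widetilde\theta)>Kr\}\le10\,\Psi_\lambda(r).
\end{equation}
If (KL) also holds, then the two-sided bound \eqref{eq:two} holds for every prior and every $\ell$, with $K=4\kappa+14$.
\end{theorem}

No covering number appears in \eqref{eq:upper}. Parameters at which the ratio in \eqref{eq:psi} exceeds one can be discarded, because $\Psi_\lambda(r)$ already accounts for their full mass. At all other parameters the prior automatically satisfies a weak doubling inequality, and the testing exponent absorbs the doubling constant.

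\begin{proof}[Proof of Theorem \ref{thm:tight}]
Write
\[
b(\theta):=w(\ball(\theta,r)),\qquad m(\theta):=\int_{\rho(\theta,\theta')>r}e^{-\lambda\rho(\theta,\theta')^2}\,w(\dd\theta'),
\]
and let $S:=\{\theta:b(\theta)>0,\ m(\theta)\le b(\theta)\}$. Then $w(S^c)\le\Psi_\lambda(r)$, so we may assume that $S$ is nonempty.

Let $\{u_i\}$ be a maximal subset of $S$ whose mutual distances $\rho_{ij}:=\rho(u_i,u_j)$ exceed $2r$. It is countable by separability. By maximality, $S$ can be partitioned into measurable sets $V_i\subseteq\ball(u_i,2r)$. Put $w_i:=w(V_i)$, and call an ordered pair $(i,j)$ \emph{far} if $\rho_{ij}>(K-4)r$. Both $\theta$ and $\widetilde\theta$ have law $w$, so
\begin{equation}\label{eq:split}
\Pr\{\rho(\theta,\widetilde\theta)>Kr\}\le2\Psi_\lambda(r)+\sum_{(i,j)\text{ far}}\Pr\{\theta\in V_i,\ \widetilde\theta\in V_j\}.
\end{equation}

We first bound the terms of the sum. Consider a far pair with $w_i,w_j>0$; the other pairs contribute zero. Let $\mu_i$ be $w$ conditioned on $V_i$, and let $\pi_i(X)$ be the posterior probability of $V_i$. Since $\pi_i$ is the density of $w_iP_{\mu_i}$ with respect to $P_w$,
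\[
\Pr\{\theta\in V_i,\ \widetilde\theta\in V_j\}=\E[\pi_i\pi_j]\le\E\min(\pi_i,\pi_j)=\|w_iP_{\mu_i}\wedge w_jP_{\mu_j}\|\le(w_i+w_j)\|P_{\mu_i}\wedge P_{\mu_j}\|.
\]
The choice of $K$ ensures that $\rho_{ij}-2\kappa r\ge\sqrt{\lambda/\alpha}\,(\rho_{ij}+5r)$. Therefore
\[
\alpha(\rho_{ij}-2\kappa r)^2\ge\lambda(\rho_{ij}+5r)^2\ge\lambda(\rho_{ij}+3r)^2+4\lambda r^2 .
\]
Applying (T) with $s=2r$ and using the symmetry in $i$ and $j$, we find that the sum in \eqref{eq:split} is at most
\begin{equation}\label{eq:T}
4e^{-4\lambda r^2}\sum_iT_i,\qquad\text{where }T_i:=\sum_{j:\,(i,j)\text{ far}}w_j\,e^{-\lambda(\rho_{ij}+3r)^2}.
\end{equation}

We next compare $\sum_iT_i$ with $\Psi_\lambda(r)$. Fix $i$ and $v\in\ball(u_i,r)$. If $(i,j)$ is far, then $\rho_{ij}>9r$, and every $\theta'\in V_j$ satisfies $r<\rho(v,\theta')\le\rho_{ij}+3r$. Hence $m(v)\ge T_i$. In particular $T_i\le m(u_i)\le b(u_i)$, because $u_i\in S$. The same fact gives the doubling inequality
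\[
b(v)\le w(\ball(u_i,2r))\le b(u_i)+e^{4\lambda r^2}m(u_i)\le2e^{4\lambda r^2}b(u_i).
\]
It follows that
\[
\min\Big\{1,\frac{m(v)}{b(v)}\Big\}\ge\frac{e^{-4\lambda r^2}\,T_i}{2\,b(u_i)}\qquad\text{for $w$-almost every }v\in\ball(u_i,r).
\]
The balls $\ball(u_i,r)$ are disjoint and have masses $b(u_i)$. Integrating over them gives $e^{-4\lambda r^2}\sum_iT_i\le2\Psi_\lambda(r)$. Together with \eqref{eq:split} and \eqref{eq:T}, this proves \eqref{eq:upper}.

Finally, take $\lambda=\alpha/4$, so that $K=4\kappa+14$. Since $\widetilde\theta$ is a randomized rule,
\[
\RB(w,\ell\circ\rho)\le\int_0^\infty\Pr\{\rho(\theta,\widetilde\theta)>r\}\,\dd\ell(r)\le10\int_0^\infty\Psi_{\alpha/4}(r/K)\,\dd\ell(r).
\]
The lower bound in \eqref{eq:two} is Corollary~\ref{cor:metric}.
\end{proof}

For power losses the answer has a closed form. Define
\[
G_p(\lambda):=\int_\Theta\frac{\int\rho(\theta,\theta')^p\,e^{-\lambda\rho(\theta,\theta')^2}\,w(\dd\theta')}{\int e^{-\lambda\rho(\theta,\theta')^2}\,w(\dd\theta')}\,w(\dd\theta).
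\]
Equivalently, $G_p(\lambda)=\E\rho(\theta,\theta^\lambda)^p$, where $\theta\sim w$ and, given $\theta$, the law of $\theta^\lambda$ is proportional to $e^{-\lambda\rho(\theta,\cdot)^2}w$.

\begin{corollary}\label{cor:gibbs}
Under (KL) and (T), for every prior and every $p>0$,
\[
8^{-1-p/2}\,G_p(4A)\ \le\ \RB(w,\rho^p)\ \le\ 20\,(4\kappa+14)^p\,G_p(\alpha/4).
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:gibbs}]
Let $b=b(\theta)$ and $m=m(\theta)$ be as in the previous proof. Then
\[
\Pr\{\rho(\theta,\theta^\lambda)>r\mid\theta\}\ge\frac m{m+b}\ge\frac12\min\Big\{1,\frac mb\Big\},\qquad
\Pr\{\rho(\theta,\theta^{2\lambda})>\sqrt2\,r\mid\theta\}\le\frac{e^{-2\lambda r^2}m}{e^{-2\lambda r^2}b}.
\]
Hence $\Pr\{\rho(\theta,\theta^{2\lambda})>\sqrt2\,r\}\le\Psi_\lambda(r)\le2\Pr\{\rho(\theta,\theta^\lambda)>r\}$. Insert this in \eqref{eq:two} with $\ell(r)=r^p$.
\end{proof}

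We now verify the two conditions in the basic examples. Both verifications are classical \citep{LeCam,Birge83}.

\begin{example}[Gaussian model with an arbitrary prior]\label{ex:gauss}
Let $P_\theta=N(\theta,\sigma^2I_d)$, $\Theta=\ac=\R^d$, and let $\rho$ be the Euclidean distance. Condition (KL) holds with $A=1/(2\sigma^2)$. The hyperplane bisecting $u$ and $v$ gives a test between $\ball(u,s)$ and $\ball(v,s)$ with both errors at most $\Phi(-(\rho(u,v)-2s)/(2\sigma))$. So (T) holds with $\alpha=1/(8\sigma^2)$ and $\kappa=2$. In particular, in every dimension and for every prior, the minimum mean squared error satisfies
\[
\frac1{64}\,G_2\Big(\frac2{\sigma^2}\Big)\le\RB(w,\rho^2)\le9680\,G_2\Big(\frac1{32\sigma^2}\Big).
\]
\end{example}

\begin{example}[Density estimation with an arbitrary prior]\label{ex:iid}
Let $P_\theta$ be the law of $n$ independent observations from a density $p_\theta$. Let $\ac=\Theta$ and $\rho(\theta,\theta')=H(p_\theta,p_{\theta'})$. Condition (T) always holds, with $\alpha=n/2$ and $\kappa=2$. Indeed, under $P_\mu$ the conditional density of each observation given the earlier ones is a mixture of the $p_\theta$ with $\theta\in\ball(u,s)$. By convexity of $H^2$, it lies within distance $s$ of $p_u$. The same holds for $P_\nu$ and $p_v$. The two conditional densities $p,q$ thus satisfy $\int\sqrt{pq}\le1-(\rho(u,v)-2s)^2/2$. Integrating out the observations from last to first gives
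\[
\|P_\mu\wedge P_\nu\|\le\int\sqrt{\dd P_\mu\,\dd P_\nu}\le e^{-n(\rho(u,v)-2s)^2/2}.
\]

Suppose also that $D(p_\theta\|p_{\theta'})\le C_0H^2(p_\theta,p_{\theta'})$, so that (KL) holds with $A=C_0n$. If the likelihood ratios are at most $V$, this is true with $C_0=(1+\sqrt V)^2$, because $D(p\|q)\le\int(p-q)^2/q$. For the loss $H^p$, let $R_n$ be the Bayes risk with $n$ observations, and let $\underline R_n$ be the left hand side of \eqref{eq:two}. Applying \eqref{eq:two} at the sample sizes $n$ and $\lceil16C_0n\rceil$ gives, for every prior and every $n$,
\begin{equation}\label{eq:iid}
\frac{R_{\lceil16C_0n\rceil}}{80\cdot44^p}\ \le\ \underline R_n\ \le\ R_n .
\end{equation}
\end{example}

We have not optimized the multiplicative constants. The exponent $\lambda$ matters more, and in the Gaussian model its admissible values can be found exactly. The proof of the next theorem is in Appendix~\ref{app:gauss}.

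\begin{theorem}\label{thm:gauss}
Consider Example~\ref{ex:gauss} with $\sigma=1$. Let $e(r):=\inf_\dr\Pr\{\|\theta-\dr(X)\|_2>r\}$, and fix $\lambda>0$.
\begin{enumerate}[(i)]
\item There are constants $c,K>0$ with $e(r)\ge c\,\Psi_\lambda(Kr)$ for all $d,w,r$ if and only if $\lambda\ge1/2$. In that case $c=1/8$ and $K=2$ suffice.
\item There are constants $C,K>0$ with $e(Kr)\le C\,\Psi_\lambda(r)$ for all $d,w,r$ if and only if $\lambda<1/8$.
\end{enumerate}
\end{theorem}

\section{Limits of Bounds Based on Divergences}\label{sec:limits}

The tightness statement \eqref{eq:iid} allows any prior, but it has three qualifications. The loss is a function of the metric of the model, the KL divergence is comparable to the square of that metric, and the sample size changes by a constant factor. The three parts of the next theorem address these in turn.

Call two models $\Ps$ and $\Ps'$ on the same parameter space \emph{pairwise equivalent} if $D_f(P_\theta\|P_{\theta'})=D_f(P'_\theta\|P'_{\theta'})$ for all $f\in\C$ and all $\theta,\theta'$. Let $R_n(\Ps)$ be the Bayes risk with $n$ independent observations from $\Ps$.

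\begin{theorem}\label{thm:limits}
Let $\epsilon\in(0,1/4)$. In each statement below, $\Theta$ is finite, $w$ is uniform, and the models $\Ps$ and $\Ps'$ are pairwise equivalent.
\begin{enumerate}[(i)]
\item For every $n$, there are $\Ps,\Ps'$ and a zero-one valued loss such that $I_f(w,\Ps)=I_f(w,\Ps')$ for all $f\in\C$, while $R_1(\Ps)\le\epsilon$ and $R_n(\Ps')\ge1/2-\epsilon$.
\item For every $n$, there are $\Ps,\Ps'$ for which the loss $\I\{\theta\ne a\}$ is a multiple of $H^2(P_\theta,P_a)$, while $R_1(\Ps)\le\epsilon$ and $R_n(\Ps')\ge1-\epsilon$.
\item For all large $n$, there are $\Ps,\Ps'$ with all likelihood ratios at most $2$ for which the loss $\I\{\theta\ne a\}$ is a multiple of $H^2(P_\theta,P_a)$, while $R_n(\Ps)\le\epsilon$ and $R_n(\Ps')\ge1-\epsilon$. Their $n$-fold products are also pairwise equivalent.
\end{enumerate}
\end{theorem}

The constructions are given in Appendix~\ref{app:limits}. To interpret part (i), take any valid lower bound that sees the model only through its $f$-informativities and pairwise $f$-divergences, for all $f$ at once. It may depend on $w$ and $L$ in any way. It has the same value for $\Ps$ and $\Ps'$, so it is at most $\epsilon$ for $\Ps'$. Yet the risk of $\Ps'$ stays close to $1/2$ even with $n$ times as much data. Parts (ii) and (iii) are read in the same way, for bounds that use only pairwise divergences.

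\section{The Bayes Risk of Sparse Linear Regression}\label{sec:sparse}

We adopt the setting of \citet[Section 7]{CGZ}. One observes $y\sim N(\mathbf X\theta,\sigma^2I_n)$, where the fixed matrix $\mathbf X\in\R^{n\times d}$ satisfies
\[
\kappa_\ell\|z\|_2\le\|\mathbf Xz\|_2/\sqrt n\le\kappa_u\|z\|_2\qquad\text{for all $2k$-sparse }z\in\R^d,
\]
with $\kappa_\ell>0$. Under the prior $w$, the support of $\theta$ is a uniformly random set of $k$ indices, and the nonzero entries are independent $N(0,\tau^2)$. The parameter space consists of the $k$-sparse vectors, the action space is $\R^d$, and $L(\theta,a)=\|\theta-a\|_2^2$.

\begin{theorem}\label{thm:sparse}
Let $d\ge4k$, $\tau>0$ and $x:=\kappa_u\tau\sqrt n/\sigma$. Then
\[
c\,k\tau^2g(x)\le\RB(w,L)\le C\,k\tau^2g(x),\qquad g(x):=\min\Big\{1,\ \frac1{x^2}+\frac{\log^{3/2}(d/k)}{x^3}\Big\},
\]
where $c>0$ is universal and $C$ depends only on $\kappa_u/\kappa_\ell$.
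\end{theorem}

The proof, in Appendix~\ref{app:sparse}, is a calculation of $G_2$ and needs no analysis of an estimator.

\paragraph{Comparison with the earlier bound} Write $\Delta:=\log(d/k)$. For $d>k^3$, Theorem 7.1 of \citet{CGZ} gives a lower bound of order $k\tau^2\max\{(1+x^2)^{-1},\exp(-[4x^2-\Delta/4]_+)\}$. They argue that it is tight for small $\tau$ and as $\tau\to\infty$. Theorem~\ref{thm:sparse} shows that there is a third regime, $\Delta^{1/2}\le x\le\Delta^{3/2}$, in which the risk decays like $1/\tau$. At $x=\Delta^{1/2}$ the risk exceeds their bound by a factor of order $\log(d/k)$. The condition $d>k^3$ is also relaxed to $d\ge4k$.

\section{Conclusions}\label{sec:concl}

We gave a Bayes risk lower bound that contains \eqref{eq:cgz} and uses the prior locally. Under (KL) and (T) it is tight, in the sense of \eqref{eq:two}, for every prior and for monotone metric losses. We do not claim that \eqref{eq:main} is tight for every decision problem. By Theorem~\ref{thm:limits}, a bound with that property must use more about the model than its $f$-informativities and pairwise $f$-divergences.

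\appendix

\section{Proof of Theorem \ref{thm:gauss} in Section \ref{sec:upper}}\label{app:gauss}

\paragraph{Part (i)} The likelihood ratio $\dd P_{\theta'}/\dd P_\theta$ is at least $e^{-\|\theta-\theta'\|_2^2/2}$ on the set $\{x:\langle x-\theta,\theta'-\theta\rangle\ge0\}$, which has $P_\theta$-probability at least $1/2$. So $P_\theta(E)\ge3/4$ implies $P_{\theta'}(E)\ge\frac14e^{-\|\theta-\theta'\|_2^2/2}$. Apply \eqref{eq:pair} with $\eta=1/4$, $\beta(\theta)=w(\ball(\theta,2r))$ and $F=\{\|\theta-\theta'\|_2>2r\}$. This gives $e(r)\ge\Psi_{1/2}(2r)/8$, and hence the bound for all $\lambda\ge1/2$.

Now let $\lambda<1/2$ and fix $K$. Take $d=1$ and $w=(1-\epsilon)\delta_0+\epsilon\delta_R$, where $\epsilon=e^{-\lambda R^2}$, and let $r<R/K$. The atom at $R$ alone gives $\Psi_\lambda(Kr)\ge\epsilon(1-\epsilon)$. Choose $q\in(\sqrt{2\lambda},1)$, and report $R$ if $X>qR$ and $0$ otherwise. This rule shows that
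\[
e(r)\le\Phi(-qR)+\epsilon\,\Phi(-(1-q)R)=o(\epsilon)\qquad\text{as }R\to\infty .
\]

\paragraph{Part (ii)} For $\lambda<1/8$, apply \eqref{eq:upper} with $\alpha=1/8$. For the converse it suffices to treat $\lambda=1/8$. Fix $K$, let $r\ge1$, and put $R=(2K+2)r$ and $N=\lceil e^{r^2/8}\rceil$. Let $\mathbf e_0,\dots,\mathbf e_N$ be the standard basis of $\R^{N+1}$, and let $w$ be uniform on the $2N$ points
\[
\pm\frac R2\,\mathbf e_0+\frac r{\sqrt2}\,\mathbf e_j,\qquad1\le j\le N .
\]
The ball of radius $r$ about such a point contains exactly the points with the same sign. Hence
\[
\Psi_{1/8}(r)=\frac1Ne^{-R^2/8}+\Big(1-\frac1N\Big)e^{-(R^2+r^2)/8}\le2e^{-(R^2+r^2)/8}.
\]
Since $Kr<R/2$, an estimate within distance $Kr$ of $\theta$ determines the sign. The sign is independent of $j$, so only the coordinate $X_0$ carries information about it. Thus $e(Kr)\ge\Phi(-R/2)\ge cR^{-1}e^{-R^2/8}$ for a universal $c>0$. The ratio $e(Kr)/\Psi_{1/8}(r)$ therefore tends to infinity with $r$. \qed

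\section{Proof of Theorem \ref{thm:limits} in Section \ref{sec:limits}}\label{app:limits}

In parts (i) and (ii) the observation is a subset of $\Theta$, and $P_\theta\{x\}=c(x)\I\{\theta\in x\}$ for some function $c$. Such models have two useful properties. First, the posterior is uniform on the intersection of the observed sets. Second, $P_\theta$ and $P_{\theta'}$ agree on the sets that contain both points and are mutually singular elsewhere. So $D_f(P_\theta\|P_{\theta'})$ is determined by $f$ and the \emph{overlap} $P_\theta\{\theta'\in X\}$.

\paragraph{Part (i)} Choose an integer $m\ge2$ so large that $\delta:=1/(m+1)$ satisfies $\delta\le\epsilon$ and $(1-\delta)^n>1-2\epsilon$. Let $N=2mk$, where $k$ will be large. Let $\Theta$ be the disjoint union of two classes $\Theta_0$ and $\Theta_1$, each of size $N$. Take $\ac=\{0,1\}$ and $L(\theta,a)=\I\{\theta\notin\Theta_a\}$. Call a set \emph{pure} if it lies in one class, and \emph{balanced} if it has equally many points in the two classes. Given $\theta$, a type is chosen according to the table below, and $X$ is uniform among the sets of that type that contain $\theta$.
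\begin{center}
\begin{tabular}{c|cc}
 & probability $1-\delta$ & probability $\delta$\\ \hline
$\Ps$ & pure of size $2k$ & balanced of size $N$\\
$\Ps'$ & balanced of size $2k$ & pure of size $N$
\end{tabular}
\end{center}

For points in different classes, the overlap is $\delta/2$ in $\Ps$ and $(1-\delta)k/N=\delta/2$ in $\Ps'$. For each $\theta$ the overlaps sum to $\E|X|$, which is the same in the two models. By symmetry the overlaps within a class also agree, so the models are pairwise equivalent.

Next consider the informativities. The permutations of $\Theta$ that preserve or exchange the classes leave both models invariant and act transitively on each type. By convexity, the infimum defining $I_f$ may be restricted to measures $Q$ that are uniform on each of the two types. Let $q_1,q_2$ be the masses of the two types, so that $q_1+q_2\le1$. A given $\theta$ lies in a fraction $k/N$ of the sets of the first type and in half of the sets of the second type. Hence, in either model, $D_f(P_\theta\|Q)$ is the $f$-divergence between the vectors
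\[
(1-\delta,\ \delta,\ 0)\qquad\text{and}\qquad\big(q_1k/N,\ q_2/2,\ 1-q_1k/N-q_2/2\big).
\]
So $I_f(w,\Ps)=I_f(w,\Ps')$ for all $f$.

A pure set reveals the class, so $R_1(\Ps)\le\delta$. In $\Ps'$, all $n$ observed sets are balanced with probability $(1-\delta)^n$. Condition on this event and on $\theta$, and let $k\to\infty$. Each point other than $\theta$ lies in the intersection of the sets with probability tending to $(2m)^{-n}$, and these events are pairwise non-positively correlated. By Chebyshev's inequality, the number of points of each class in the intersection, divided by $N$, tends to $(2m)^{-n}$ in probability. The posterior probability of each class thus tends to $1/2$. It follows that $R_n(\Ps')\to(1-\delta)^n/2>1/2-\epsilon$.

\paragraph{Part (ii)} Let $\Theta=\ac=\{1,\dots,N\}$. In $\Ps$, let $X=\Theta$ with probability $\epsilon$ and $X=\{\theta\}$ otherwise. In $\Ps'$, let $X$ contain $\theta$, and let it contain each other point independently with probability $\epsilon$. In both models all overlaps of distinct points equal $\epsilon$. So the models are pairwise equivalent and $H^2(P_\theta,P_a)=2(1-\epsilon)\I\{\theta\ne a\}$. Clearly $R_1(\Ps)\le\epsilon$. In $\Ps'$, the intersection of $n$ observations has size $1+\mathrm{Binomial}(N-1,\epsilon^n)$. Hence $R_n(\Ps')\to1$ as $N\to\infty$.

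\paragraph{Part (iii)} Let $\Theta=\ac=\{1,\dots,N\}$ with $N=\lceil e^{0.038n}\rceil$. Given a law $\pi$ on $[0,1]$ with mean $1/2$, let $\mu$ be the law of $X=(Z,b_1,\dots,b_N)$, where $Z\sim\pi$ and, given $Z$, the $b_j$ are independent Bernoulli variables with mean $Z$. Let $P_\theta$ have density $\frac23(1+b_\theta)$ with respect to $\mu$. All likelihood ratios are at most $2$. We use
\[
\pi=\tfrac34\delta_{1/3}+\tfrac14\delta_1\ \text{ for }\Ps,\qquad\pi=\tfrac14\delta_0+\tfrac34\delta_{2/3}\ \text{ for }\Ps'.
\]
Both laws have mean $1/2$ and second moment $1/3$. So the $\mu$-law of $(b_\theta,b_{\theta'})$ is the same in both models and for all $\theta\ne\theta'$, and $b_\theta\neq b_{\theta'}$ with probability $1/3$. It follows that the models and their products are pairwise equivalent, and that all distinct parameters are at the same positive Hellinger distance.

The rest is the standard threshold argument of channel coding. Let $Q$ have $\mu$-density $\frac23(1+Z)$, and put $g_j:=\dd P_j/\dd Q=(1+b_j)/(1+Z)$. Under $P_\theta$, the variable $\log g_\theta$ is bounded, its law does not depend on $N$, and its mean is
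\[
\frac23\Big[\log2-\int(1+z)\log(1+z)\,\pi(\dd z)\Big].
\]
This equals $0.0392\ldots$ for $\Ps$ and $0.0364\ldots$ for $\Ps'$. For $j\ne\theta$ we have $\E_\theta g_j=1$, since under $P_\theta$ the variable $b_j$ still has conditional mean $Z$ given $Z$. Let $U_j$ be the product of $g_j$ over the $n$ observations.

In $\Ps$, choose an index $j$ that maximizes $U_j$. By Markov's inequality, the error probability is at most $\Pr\{U_\theta\le e^{0.039n}\}+Ne^{-0.039n}$. This tends to zero by the law of large numbers. In $\Ps'$, every rule $\dr$ satisfies
\[
\Pr\{\dr=\theta\}\le\Pr\{U_\theta>e^{0.037n}\}+\frac{e^{0.037n}}N\sum_{j=1}^NQ^{\otimes n}\{\dr=j\}=\Pr\{U_\theta>e^{0.037n}\}+\frac{e^{0.037n}}N,
\]
which also tends to zero. \qed

\section{Proof of Theorem \ref{thm:sparse} in Section \ref{sec:sparse}}\label{app:sparse}

Let $\rho$ be the Euclidean distance. Differences of parameters are $2k$-sparse, so (KL) holds with $A=n\kappa_u^2/(2\sigma^2)$. The matrix $\mathbf X$ maps $\ball(u,s)$ and $\ball(v,s)$ into balls of radius $\sqrt n\,\kappa_us$ whose centers are at least $\sqrt n\,\kappa_\ell\,\rho(u,v)$ apart. By Example~\ref{ex:gauss}, (T) holds with $\alpha=n\kappa_\ell^2/(8\sigma^2)$ and $\kappa=2\kappa_u/\kappa_\ell$.

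Multiplying the argument of $g$ by a constant changes $g$ by at most a constant factor. By Corollary~\ref{cor:gibbs}, it therefore suffices to prove that $G_2(\lambda)$ lies within universal factors of $k\tau^2g(\tau\sqrt{2\lambda})$. By scaling we may take $\tau=1$. From now on $x:=\sqrt{2\lambda}$ and $\Delta:=\log(d/k)$, and $c,C$ are universal constants.

Fix $\theta$, with support $S$. Let $S'$ be the support of $\theta^\lambda$, and put
\[
J:=S\setminus S',\qquad Y(J):=\sum_{i\in J}\theta_i^2,\qquad\zeta:=\frac{x^4}{2(1+x^2)}.
\]
For $Z\sim N(0,1)$ we have $\E_Z\, e^{-\lambda(\theta_i-Z)^2}=(1+x^2)^{-1/2}e^{-\lambda\theta_i^2/(1+x^2)}$. Hence, given $\theta$, the probability of a value $J\subseteq S$ is proportional to
\begin{equation}\label{eq:J}
\binom{d-k}{|J|}e^{-\zeta Y(J)}.
\end{equation}
Given $\theta$ and $S'$, each coordinate $i\in S'$ of $\theta^\lambda$ is normal with mean $x^2\theta_i/(1+x^2)$ and variance $1/(1+x^2)$. Thus
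\[
\E\big[\|\theta-\theta^\lambda\|_2^2\mid\theta,S'\big]=Y+\frac k{1+x^2}+\frac{\sum_{i\in S\cap S'}\theta_i^2}{(1+x^2)^2},
\]
and so
\[
\E Y+\frac k{1+x^2}\le G_2(\lambda)\le\E Y+\frac{2k}{1+x^2}.
\]
Since $\E Y\le k$, this settles the case $x\le1$. For $x>1$ we have $x^2/4\le\zeta\le x^2/2$, and it remains to show that
\begin{equation}\label{eq:Y}
c\,k\min\{1,\Delta^{3/2}x^{-3}\}\le\E Y\le C\,k\,(x^{-2}+\Delta^{3/2}x^{-3}).
\end{equation}

\paragraph{Lower bound} Fix $i\in S$. Condition on $\theta$ and on $J\setminus\{i\}$, and let $j\le k-1$ be the size of this set. By \eqref{eq:J} and $d\ge4k$, the odds of the event $i\in J$ are
\[
\frac{d-k-j}{j+1}\,e^{-\zeta\theta_i^2}\ge\frac d{2k}\,e^{-\zeta\theta_i^2}\ge e^{(\Delta-x^2\theta_i^2)/2}.
\]
They are at least one when $\theta_i^2\le\Delta/x^2$. Therefore $\E Y\ge\frac k2\,\E[Z^2\,\I\{Z^2\le\Delta/x^2\}]$, which gives the first inequality in \eqref{eq:Y}.

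\paragraph{Upper bound} The weights \eqref{eq:J} sum to at least one, because of the term $J=\emptyset$. Let $M:=xd/k\ge4$, and note that $\binom{d-k}j\le(1+1/M)^dM^j\le e^{k/x}M^j$. By Jensen's inequality,
\[
\frac\zeta2\,\E[Y\mid\theta]\le\log\E[e^{\zeta Y/2}\mid\theta]\le\log\sum_{J\subseteq S}\binom{d-k}{|J|}e^{-\zeta Y(J)/2}\le\frac kx+\sum_{i\in S}\log\big(1+Me^{-\zeta\theta_i^2/2}\big).
\]
Splitting the integral at $|t|=\sqrt{2\log M}$ shows that $\int_\R\log(1+Me^{-t^2/2})\,\dd t\le C\log^{3/2}M$. The normal density is bounded, so each term in the last sum has expectation at most $C\zeta^{-1/2}\log^{3/2}M$. Hence
\[
\E Y\le C\,k\,x^{-3}\big(1+(\Delta+\log x)^{3/2}\big).
\]
Since $\log^{3/2}x\le Cx$ for $x>1$, the second inequality in \eqref{eq:Y} follows. \qed

\end{document}
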